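\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\let\eps=\varepsilon
\let\theta=\vartheta
\let\rho=\varrho
\let\phi=\varphi
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Gn}{\mathbb{G}}
\newcommand{\sm}{\setminus}

\title{Rainbow universality for trees in uniformly edge-coloured graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an $n$-vertex graph with minimum degree at least $\delta n$, and colour the edges of $G\cup\Gn(n,p)$ independently and uniformly using exactly $n-1$ colours. We prove that a.a.s. {\sl all} spanning trees of maximum degree at most $\Delta$ have rainbow copies, provided that $2\le\Delta\le e^{\sqrt{\ln n}}$ and $p\ge C\Delta/(n\ln\Delta)$, where $C$ depends only on $\delta$. The case of fixed $\Delta$ answers a question of Katsamaktsis, Letzter, and Sgueglia. A version of the result holds for all $\Delta\le n^{c}$, where $c=c(\delta)>0$.

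No smaller palette is possible. For $\delta<1/2$, we show that the order $\Delta/(n\ln\Delta)$ is also optimal, even for a single tree and without colours. Finally, we prove that a uniform colouring of $\Gn(n,C\Delta/n)$ with $n$ colours a.a.s. admits rainbow copies of all almost-spanning trees of maximum degree at most $\Delta$.
\end{abstract}

\section{Introduction}

A subgraph of a graph with an edge-colouring $\psi$ is $\psi$-{\em rainbow} if no colour appears on two of its edges. The colouring is $q$-{\em uniform} if the edges receive independent colours, each uniformly distributed in $[q]$. Let $\G_{\delta,n}$ be the family of $n$-vertex graphs of minimum degree at least $\delta n$. The notation $\Gamma\sim\G_{\delta,n}\cup\Gn(n,p)$ means that $\Gamma$ is the union of an arbitrary fixed {\em seed} $G\in\G_{\delta,n}$ and a {\em perturbation} $R\sim\Gn(n,p)$. Let $\T(n,\Delta)$ be the family of $n$-vertex trees of maximum degree at most $\Delta$. We ask how large $p$ and $q$ have to be for all members of $\T(n,\Delta)$ to have rainbow copies in $\Gamma$ at once.

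\medskip

For fixed $\Delta$, Alon, Krivelevich, and Sudakov~\cite{AKS} proved that $\Gn(n,C/n)$ asymptotically almost surely (a.a.s.) contains all almost-spanning trees of maximum degree at most $\Delta$. In the perturbed model, which is due to Bohman, Frieze, and Martin~\cite{BFM}, the same density supports spanning trees. This was proved for a prescribed tree by Krivelevich, Kwan, and Sudakov~\cite{KKS}, and for all of $\T(n,\Delta)$ simultaneously by B\"ottcher, Han, Kohayakawa, Montgomery, Parczyk, and Person~\cite{BHKMPP}. Neither result determines how $C$ depends on $\Delta$. Joos and Kim~\cite{JK} treated polynomial degrees. For fixed $k$ and $n^{1/(k+1)}\le\Delta<\min\{n^{1/k},cn/\ln n\}$, they showed that a prescribed tree appears once $p$ has order $\max\{n^{-k/(k+1)},\Delta^{k+1}n^{-2}\}$, and that this is sharp. Their constants depend on $k$, so the order of $p$ for $\Delta=n^{o(1)}$ is left undetermined.

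Following work on rainbow Hamilton cycles~\cite{AF,AH}, Aigner-Horev, Hefetz, and Lahiri~\cite{AHL} found a rainbow copy of a prescribed bounded-degree spanning tree in $\Gamma$ when $p=\omega(1)/n$ and $q=(1+\alpha)n$. They also proved an almost-spanning analogue in $\Gn(n,\omega(1)/n)$, and conjectured that a constant can replace $\omega(1)$ in both results. Katsamaktsis, Letzter, and Sgueglia~\cite{KLS} confirmed both conjectures. They proved, moreover, that $q=n-1$ and $p=C(\delta,\Delta)/n$ suffice for a {\sl prescribed} tree, and asked whether all bounded-degree spanning trees appear simultaneously. Recently, Krueger and Staudinger~\cite{KS} obtained such a universality result for oriented cycles in perturbed digraphs, and Aigner-Horev, Hefetz, Person, and Trushkin~\cite{AHPT} obtained exact-palette results for prescribed trees in pseudorandom graphs.

\subsection{Our results}

Throughout, set
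$$
\lambda:=\lambda(n,\Delta):=\min\left\{\ln\Delta,\ \frac{\ln n}{\ln\Delta}\right\},
$$
so that $\lambda=\ln\Delta$ whenever $\Delta\le e^{\sqrt{\ln n}}$. Our main result answers the question of~\cite{KLS}, and allows the degree to grow.

\begin{theorem}\label{thm:main}
For every $\delta>0$ there exist $C,c>0$ such that the following holds. Let $2\le\Delta\le n^c$, let $p\ge C\Delta/(\lambda n)$, and let $q\ge n-1$. If $\Gamma\sim\G_{\delta,n}\cup\Gn(n,p)$ and $\psi$ is a $q$-uniform colouring of $\Gamma$, then a.a.s. every $T\in\T(n,\Delta)$ has a $\psi$-rainbow copy in $\Gamma$.
\end{theorem}

Our second result is a lower bound on $p$ that involves neither colours nor universality.

\begin{theorem}\label{thm:lower}
For every $\delta\in(0,1/2)$ there exists $c>0$ such that the following holds. If $2\le\Delta\le n^{1/4}$ and $p\le c\Delta^{1-2/\lambda}/(\lambda n)$, then there are $G\in\G_{\delta,n}$ and $T\in\T(n,\Delta)$ such that $G\cup\Gn(n,p)$ a.a.s. contains no copy of $T$.
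\end{theorem}

The factor $\Delta^{2/\lambda}$ separating the two bounds equals $e^2$ for $\Delta\le e^{\sqrt{\ln n}}$, and is bounded whenever $\ln\Delta=O(\sqrt{\ln n})$. In this range the threshold is therefore $\Theta_\delta(\Delta/(n\ln\Delta))$. In particular, the best constant in each of the spanning tree theorems of~\cite{KKS,BHKMPP,KLS} is $\Theta_\delta(\Delta/\ln\Delta)$. As far as we know, both bounds are new even without colours.

We do not determine the threshold for larger $\Delta$, and we prove no upper bound for $\Delta>n^c$. We expect the following, which combines our bounds with those of~\cite{JK}.

\begin{conjecture}
For every $\delta\in(0,1/2)$ there exists $c>0$ such that, for $2\le\Delta\le cn/\ln n$ and $k=\lfloor\ln n/\ln\Delta\rfloor$, the threshold for the conclusion of Theorem~\ref{thm:main} has order
$$
\frac{\max\{n^{-k/(k+1)},\ \Delta^{k+1}n^{-2}\}}{\min\{k,\ \ln\Delta\}}.
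$$
\end{conjecture}

Our last result is a universal form of the almost-spanning theorems of~\cite{AHL,KLS}. It follows quickly from known tools.

\begin{proposition}\label{prop:almost}
For every $\eps\in(0,1)$ there exists $C>0$ such that the following holds for $2\le\Delta\le n/C$. An $n$-uniform colouring of $\Gn(n,C\Delta/n)$ a.a.s. admits a rainbow copy of every tree with at most $(1-\eps)n$ vertices and maximum degree at most $\Delta$.
\end{proposition}

\section{All rainbow spanning trees in randomly perturbed graphs}

This section contains the proof of Theorem~\ref{thm:main}. We call the vertices of a tree {\em nodes}. As in~\cite{KKS,JK}, we split the seed into dense pairs and assign the nodes to their sides. Section~\ref{sec:alloc} shows that this can be done while leaving only $O(\Delta/\lambda)$ edges per node to the perturbation.

A given colour is missing from $\Gamma$ with probability $e^{-O(n)}$ when $q=n-1$, and this may be too large for a union bound over all trees. In Section~\ref{sec:proof} we therefore embed in three stages, each of which a.a.s. succeeds for all of its possible inputs. The first stage omits linearly many nodes of degree one or two. The second embeds most of these, and the third absorbs the remaining vertices and colours.

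\subsection{Auxiliary results}

We begin with McDiarmid's coupling~\cite{McD}. Part~(a) is essentially due to Ferber and Krivelevich~\cite{FK}; see also~\cite{KLS}.

\begin{lemma}\label{lem:coupling}
Let $E$ and $\mathcal C$ be finite sets. Give the elements of $E$ independent random labels from $\mathcal C$, each label having probability at least $\pi$.
\begin{itemize}
\item[{\em (a)}] Retain each $e\in E$ independently with probability $p_e$. Let $\Omega\subseteq\mathcal C$, and let $\mathcal F$ be a family of subsets of $E$, each of size at most $|\Omega|-z$. The probability that some member of $\mathcal F$ is retained and has distinct labels, all in $\Omega$, is at least the probability that some member lies in a random set containing each $e$ independently with probability $z\pi p_e$.
\item[{\em (b)}] Let $\mathcal F$ be a family of subsets of $E\times\mathcal C$, none containing two pairs with the same first entry. The probability that the labelling, viewed as a subset of $E\times\mathcal C$, contains a member of $\mathcal F$ is at least the probability that a binomial random subset of density $\pi$ does.
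\end{itemize}
\end{lemma}

\begin{proof}
Each experiment gives every $e$ a random list of labels, and succeeds if some member of $\mathcal F$ can be suitably labelled from the lists. In the second experiment of~(a), the list of $e$ is $\Omega$ with probability $z\pi p_e$ and is empty otherwise. Pass from the second experiment to the first one element at a time. Given the other lists, either the list of $e$ is irrelevant, or success is equivalent to this list meeting some nonempty set $S$. In~(a) we have $|S|\ge z$, so that $|S|\pi p_e\ge z\pi p_e$. In~(b) we have $|S|\pi\ge1-(1-\pi)^{|S|}$. Hence no step decreases the probability of success.
\end{proof}

A random set is $\kappa$-{\em spread} if it contains each fixed set $S$ with probability at most $\kappa^{|S|}$. The following theorem of Frankston, Kahn, Narayanan, and Park was used for exact-palette problems in~\cite{BFMa,AHPT}.

\begin{theorem}[\cite{FKNP}]\label{thm:spread}
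There is an absolute constant $K_0$ such that the following holds. If a random $N$-element subset of a finite set is $\kappa$-spread, where $N\ge2$ and $K_0\kappa\ln N\le1$, then a binomial random subset of density $K_0\kappa\ln N$ contains one of its possible values with probability at least $1/2$.
\end{theorem}

A bipartite graph with parts $U,V$ is $(\alpha,\alpha',d)$-{\em dense} if $e(A,B)\ge d|A||B|$ for all $A\subseteq U$ and $B\subseteq V$ with $|A|\ge\alpha|U|$ and $|B|\ge\alpha'|V|$. A part may be a multiset, in which case copies count as different vertices with the same neighbours.

\begin{lemma}[{\cite[Section~2.2.1]{KKS}}]\label{lem:partition}
For every $\delta>0$ there are $d,\rho>0$ such that for every sufficiently small $\eps>0$ there is a $K$ with the following property. For large $n$, the vertex-set of every $G\in\G_{\delta,n}$ has a partition into at most $K$ clusters $V_i$, grouped into pairs $\{V_i,V_{i^*}\}$, such that for all $i,j$:
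\begin{itemize}
\item $n/K\le|V_i|\le\rho|V_j|$;
\item $G[V_i,V_{i^*}]$ is $(\eps,\eps,d)$-dense;
\item every vertex of $V_i$ has at least $d|V_{i^*}|$ neighbours in $V_{i^*}$.
\end{itemize}
\end{lemma}

Fix $\theta\in(0,1/12)$, and let $\N$ be a family of subsets of a finite set $U$. A multiset $P$ of elements of $U$ is $\N$-{\em balanced} if every $A\in\N$ contains at least $(|A|/|U|-3\theta)|P|$ members of $P$. The next lemma is a standard multiplicative weights argument.

\begin{lemma}\label{lem:balance}
Suppose that $P$ is built in rounds, with at most $w$ members added in each. Before each round one can specify a {\em target} of at least $\theta|U|/2$ elements of $U$ so that the following holds. If all added members lie in the current target, then $P$ is $\N$-balanced whenever $|P|\ge w\theta^{-2}\ln|\N|$.
\end{lemma}

\begin{proof}
For $A\in\N$, set $y_A(u)=|A|/|U|-\mathbf 1_A(u)$ and $\Phi_A=\exp\big(\frac{\theta}{w}\sum_{u\in P}y_A(u)\big)$. Let $\Phi=\sum_A\Phi_A$. The function $y=\sum_A(\Phi_A/\Phi)y_A$ has mean zero on $U$ and is at least $-1$. Hence the target $\{u:y(u)\le\theta\}$ has at least $\theta|U|/(1+\theta)$ elements. Since $e^x\le1+x+x^2$ for $|x|\le1$, adding $w'\le w$ members from the target multiplies $\Phi$ by at most $1+2\theta^2w'/w$. Thus $\ln\Phi_A\le\ln|\N|+2\theta^2|P|/w\le3\theta^2|P|/w$ for every $A$, as required.
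\end{proof}

Balanced multisets inherit denseness.

\begin{lemma}\label{lem:inherit}
Let $\Lambda$ be a $(3\theta,\alpha,d)$-dense bipartite graph with parts $U,V$, and let $t=\lceil d^{-1}\ln(1/(3\theta))\rceil$. There is a family $\N$ of at most $|V|^t$ subsets of $U$ such that $\Lambda[P,V]$ is $(12\theta,2\alpha,1/(4t))$-dense for every $\N$-balanced $P$.
\end{lemma}

\begin{proof}
Let $\N$ consist of those sets $N(v_1)\cup\dots\cup N(v_t)$ that have size at least $(1-3\theta)|U|$. Any $\alpha|V|$ vertices of $V$ include at most $t$ whose joint neighbourhood is in $\N$. Indeed, while at least $3\theta|U|$ vertices are uncovered, one of them covers a $d$-fraction of these. So every $B\subseteq V$ with $|B|\ge2\alpha|V|$ contains at least $|B|/(2t)$ disjoint such sets. Each member of $\N$ misses at most $6\theta|P|$ members of $P$, and so contains at least half of any $A\subseteq P$ with $|A|\ge12\theta|P|$. Hence $e(A,B)\ge|A||B|/(4t)$.
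\end{proof}

\begin{lemma}\label{lem:hall}
Suppose that an $(\alpha,\alpha,d)$-dense bipartite graph, with $d\le1$, has parts of size $N$ and minimum degree at least $2\alpha N$. If $A,B$ are subsets of the two parts and $|A|+|B|>N$, then $e(A,B)\ge\alpha dN\min\{|A|,|B|\}$.
\end{lemma}

\begin{proof}
Say $|A|\le|B|$. If $|A|\ge\alpha N$, use denseness. Otherwise $|B|>(1-\alpha)N$, so every vertex of $A$ has at least $\alpha N$ neighbours in $B$.
\end{proof}

\subsection{Allocating the nodes}\label{sec:alloc}

Given $\delta$, take $d$ and $\rho$ from Lemma~\ref{lem:partition} and choose constants, from right to left, such that
$$
1/C\ll\beta\ll1/M\ll1/L\ll\eta\ll1/K\ll\eps\ll\gamma\ll\theta\ll d,1/\rho,
$$
where $K$ satisfies Lemma~\ref{lem:partition} and $L$ is an integer. Let $c=10^{-5}/L$, and let $n$ be large. Fix the seed $G$ and its clusters, and set
$$
D=\lceil M\Delta/\lambda\rceil,\qquad N_i=2\lceil\gamma|V_i|\rceil,\qquad m=\lceil n^{0.97}\rceil,\qquad s=\lceil n^{0.8}\rceil .
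$$

\noindent{\bf Pruning.} For a positive integer $\sigma$, the $\sigma$-{\em pruning} of a rooted forest processes the nodes from the leaves upwards. At a node $v$, consider the children $u$ with $w(u)\ge\sigma$. Delete the edges to the $D$ of them with the largest values $w(u)$, or to all of them if there are fewer than $D$. Then set $w(v)=1+\sum w(u)$, summing over the children still attached to $v$. Thus $w(v)$ counts the descendants of $v$ in its final component, including $v$ itself.

Let $\mu(v)$ be the largest value $w(u)\ge\sigma$ among the children still attached to $v$, and let $\mu(v)=0$ if there is none. If $\mu(v)>0$, then $D$ components of size at least $\mu(v)$ were cut off at $v$. Hence, for a forest with $n$ nodes,
\begin{equation}\label{eq:mu}
\sum_v\mu(v)\le n/D.
\end{equation}

Part~(b) of the next lemma is the source of the factor $\ln\Delta$.

\begin{lemma}\label{lem:prune}
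Consider a rooted forest with $n$ nodes and maximum degree at most $\Delta$.
\begin{itemize}
\item[{\em (a)}] After $\lceil n^{0.001}\rceil$-pruning, at most $16000n/M$ nodes lie in components of size greater than $n^{0.002}$.
\item[{\em (b)}] After $1$-pruning, the smaller bipartition classes of the components have total size at most $3n/\sqrt M$.
\end{itemize}
\end{lemma}

\begin{proof}
Depths and ancestors are taken within the final components, and a node is its own ancestor.

For (a), let $\sigma=\lceil n^{0.001}\rceil$ and call $v$ {\em heavy} if $w(v)>\Delta\sigma$. A heavy node has $\mu(v)\ge w(v)/(2\Delta)$, so $\sum_{v\text{ heavy}}w(v)\le2\Delta n/D$ by~\eqref{eq:mu}. Let $h=\lfloor\ln n/(2000\ln\Delta)\rfloor\ge\lambda/4000$. A node with at most $h$ heavy ancestors either has depth less than $h$, or descends from a non-heavy node of depth at most $h$. Each component thus has at most $2\Delta^{h+1}\sigma\le n^{0.002}/2$ such nodes. So a component $B$ with $|B|>n^{0.002}$ contributes at least $h|B|/2$ to the above sum. These components therefore have at most $4\Delta n/(hD)\le16000n/M$ nodes in total.

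For (b), let $x$ be a node of depth $j\ge1$ in a component of size $W$, and let $x=x_0,x_1,\dots,x_j$ be its path to the root. By the AM--GM inequality,
$$
g(x):=\sum_{i=1}^j\frac{w(x_{i-1})}{w(x_i)}\ge jW^{-1/j}.
$$
On the other hand, with $u$ ranging over the children still attached to $v$,
$$
\sum_xg(x)=\sum_v\sum_u\frac{w(u)^2}{w(v)}\le\sum_v\mu(v)\le\frac nD .
$$
Call a non-root node $x$ {\em typical} if $g(x)\le\sqrt M/D$. At most $n/\sqrt M$ non-root nodes are atypical. Since $D\ge M\Delta/\ln\Delta$ and $(\ln\Delta)^j/j^j\le(\ln\Delta)^j/j!\le\Delta$, a typical node of depth $j$ forces
$$
W\ge\left(\frac{jD}{\sqrt M}\right)^j\ge\sqrt M\,\Delta^j\left(\frac j{\ln\Delta}\right)^j\ge\sqrt M\,\Delta^{j-1}.
$$
Suppose that a component has typical nodes, and let $j$ be their largest depth. At most $2\Delta^{j-1}\le2W/\sqrt M$ of its nodes have depth less than $j$, and all nodes of depth greater than $j$ are atypical. This bounds the class that avoids depth $j$. In a component with no typical nodes, the class that avoids the root consists of atypical nodes. Summing over the components proves~(b).
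\end{proof}

\noindent{\bf The allocation.} In the next lemma, $\phi(x)$ names the cluster that is to receive $x$, and $F$ contains the edges that may need the perturbation. The members of the sets $S_i$ and $S_i'$ are called {\em slots}, and will be embedded last. The components of $(V(T),F)$ are called {\em atoms}.

\begin{lemma}\label{lem:alloc}
Let $T\in\T(n,\Delta)$ be rooted. There are $r\in\{1,2\}$, a map $\phi$ from $V(T)$ to the indices of the clusters, a set $F\subseteq E(T)$, a partition of $V(T)$ into subtrees $B_1,\dots,B_b$ called {\em blocks}, an index $b_0$, and disjoint sets $S_i,S_i'\subseteq\phi^{-1}(i)$ with the following properties.
\begin{itemize}
\item[{\em (A.1)}] $|\phi^{-1}(i)|=|V_i|$ for every $i$, and $\phi(y)=\phi(x)^*$ for every $xy\in E(T)\sm F$.
\item[{\em (A.2)}] Every atom has height at most $L$, and each node has at most $3D$ children in its atom.
\item[{\em (A.3)}] $b\le n^{0.999}+1$, every block has at most $\eta n$ nodes, and every block other than $B_1$ comes after the block containing the parent of its root. The first $b_0$ blocks together contain at most $\sqrt\gamma|V_i|$ nodes of $\phi^{-1}(i)$, for every $i$.
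\item[{\em (A.4)}] $|S_i|=N_i$ and $|S_i'|=m$, and the members of $S_i'$ have distinct parents. A block containing slots is among the first $b_0$, has at most $n^{0.002}$ nodes, spans no edge of $F$, and meets only one of the sets of slots.
\item[{\em (A.5)}] All slots have the same depth modulo $6$. No slot is within distance $5$ of the root of $T$ or of an edge joining two blocks. If $r=1$, then the slots are leaves. If $r=2$, then the slots and their neighbours have degree $2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let the blocks be the components left by the $\lceil n^{0.001}\rceil$-pruning of $T$, listed from the top down. All but $B_1$ have at least $n^{0.001}$ nodes, and by Lemma~\ref{lem:prune}(a) each has at most $\eta n$ nodes. Apply $1$-pruning to the blocks, and call the resulting components {\em pieces}. A piece is {\em lopsided} if its smaller class contains at most a $1/(2K)$-fraction of its nodes. By Lemma~\ref{lem:prune}(b), at most $6Kn/\sqrt M$ nodes lie in pieces that are not lopsided.

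From now on, depth is measured in $T$. For a residue $t$ modulo $L$, call the depths congruent to $t$ or $t+1$ {\em forbidden}. By averaging, choose $t$ so that there are at most $6n/L$ nodes $x$ for which $x$, the root of its piece, or the root of its block has forbidden depth. A block is {\em sound} if it has at most $n^{0.002}$ nodes and the depth of its root is not forbidden.

\smallskip\noindent{\sl Units.} Let $b_0$ be minimal such that the subtree $T_0$ spanned by the first $b_0$ blocks has at least $300\gamma n$ nodes. Then $|T_0|\le301\gamma n$. Call the sound blocks of $T_0$ {\em early}. At least half of the nodes of $T$ have degree at most $2$. We may therefore choose a set $I$ of $\lceil\sqrt n\rceil$ such nodes that lie outside $T_0$, have non-forbidden depths, and are pairwise at distance at least $3$. The {\em units} are:
\begin{itemize}
\item the early blocks;
\item the single nodes of $I$;
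\item the lopsided pieces that lie in sound blocks outside $T_0$, avoid $I$, and have roots of non-forbidden depth.
\end{itemize}
Let $J$ be the set of nodes in no unit. Then
$$
|J|\le16000n/M+6n/L+6Kn/\sqrt M+|I|n^{0.002}\le\eta n .
$$

Let $F$ consist of the edges that are spanned neither by a unit nor by $J$. Each of these was deleted in one of the two prunings or meets $I$. So every node has at most $2D+1\le3D$ children in its atom. Suppose that $F$ contains a descending path with $L+1$ edges. Then it contains an edge $xy$, other than its first, whose ends both have forbidden depth. A node joined to its parent by an edge of $F$ is in $J$ or is the root of a unit, and roots of units have non-forbidden depth. Hence $x,y\in J$, contradicting $xy\in F$. This proves~(A.2).

\smallskip\noindent{\sl Slots.} A tree with $\ell$ leaves has fewer than $2\ell$ nodes of degree other than $2$, and their degrees sum to less than $4\ell$. So at least $|T_0|/7$ nodes of $T_0$ are leaves, or at least $|T_0|/7$ of them have degree $2$ and two neighbours of degree $2$. Set $r=1$ or $r=2$ accordingly. From these nodes, discard the $o(n)$ that violate the distance condition in~(A.5), and those in $J$. Then keep only a most popular depth modulo $6$. At least $6\gamma n$ {\em candidates} remain, all in early blocks.

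Independently assign to every early block an index $i$ and one of two types, each choice having probability $|V_i|/(2n)$. Let $\phi$ map the nodes of this block to $i$ if their depth has the same parity as that of the candidates, and to $i^*$ otherwise. Early blocks have at most $n^{0.002}$ nodes. By Hoeffding's inequality, there is an outcome in which, for every $i$, at most $302(1+\rho)\gamma|V_i|$ nodes are mapped to $i$, and the blocks of index $i$ and of either given type contain at least $N_i$ candidates. Choose $S_i$ from the first type. Choose $S_i'$, with distinct parents, from the second; this is possible since $N_i/\Delta\ge m$.

Map the nodes of $J$ to one fixed pair of indices, according to the parity of their depth. So far at most $\sqrt\gamma|V_i|$ nodes are mapped to $i$, and these include all relevant nodes of $T_0$. This gives (A.3)--(A.5).

\smallskip\noindent{\sl Exact sizes.} The {\em deficit} of $i$ is $|V_i|$ minus the number of nodes mapped to $i$ so far. Let $z$ be the total size of the units of the third kind that are still unmapped. The deficits sum to $z+|I|$. We maintain that each of them is at least $z/(2K)$, which holds initially.

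Take an unmapped piece, of size $W\le n^{0.002}$. Map its larger class to an index $i$ of largest deficit, and its smaller class to $i^*$. The deficit of $i$ remains at least $(z+|I|)/K-W\ge z/K$. The deficit of $i^*$ drops by at most $W/(2K)$, while $z$ drops by $W$. So the invariant is preserved. When $z=0$, the deficits are non-negative and sum to $|I|$, and we use the nodes of $I$ to clear them. This proves~(A.1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Merge the $q$ colours into $n-1$ classes of nearly equal size. We may then assume that the palette is $[n-1]$ and that every colour has probability at least $1/(2n)$. Fix an allocation, as in Lemma~\ref{lem:alloc}, for each of the at most $4^n$ isomorphism types of trees in $\T(n,\Delta)$. It suffices to treat the trees with a given value of $r$.

\medskip\noindent{\bf Ports and reserved sets.} An $i$-{\em port} is a tuple in $V_{i^*}^r$. Let $\Lambda_i$ be the bipartite graph that joins an $i$-port to those vertices of $V_i$ which are adjacent in $G$ to all of its entries. An $i$-port is {\em proper} if its entries are distinct and its degree in $\Lambda_i$ is at least $d^2|V_i|$.

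Every vertex of $V_i$ is joined to at least a $d^2$-fraction of the $i$-ports. Let $B\subseteq V_i$ with $|B|\ge\sqrt\eps|V_i|$. Applying denseness $r$ times shows that all but a $2\eps$-fraction of the $i$-ports have at least $d^2|B|$ neighbours in $B$. Hence $\Lambda_i$ is $(3\theta,\sqrt\eps,d^2/2)$-dense, and all but a $3\eps$-fraction of the $i$-ports are proper.

Let $\N_i$ consist of the $\Lambda_i$-neighbourhoods of the vertices of $V_i$, together with the family that Lemma~\ref{lem:inherit} provides for $\Lambda_i$. Then $|\N_i|=n^{O(1)}$. There is a constant $d_1>0$ such that every $\N_i$-balanced multiset $P$ of $i$-ports has the following property.
\begin{itemize}
\item[(P)] $\Lambda_i[P,V_i]$ is $(12\theta,2\sqrt\eps,d_1)$-dense, and every vertex of $V_i$ has at least $(d^2-3\theta)|P|$ neighbours in $P$.
\end{itemize}

For every $i$, choose an $\N_i$-balanced set $Q_i$ of $m+2s$ pairwise disjoint proper $i$-ports. Then choose disjoint sets $X_i,Z_i\subseteq V_i$ that avoid the chosen ports and satisfy $|X_i|=N_i/2$ and $|Z_i|=m$. We require both sets to be balanced with respect to the neighbourhoods of the proper $i$-ports, and to the family that Lemma~\ref{lem:inherit} provides for $\Lambda_i[V_i,Q_i]$. All these choices can be made one element at a time using Lemma~\ref{lem:balance}, since the excluded elements always form less than a $\theta/2$-fraction. For some constant $d_2>0$, we obtain the following.
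\begin{itemize}
\item[(R)] Every proper $i$-port is joined to at least a $(d^2-3\theta)$-fraction of each of $X_i$ and $Z_i$. Moreover, $\Lambda_i[Z_i,Q_i]$ is $(12\theta,24\theta,d_2)$-dense.
\end{itemize}
Finally, reserve disjoint sets $\Omega_i$ of $rm$ colours each. None of these choices depends on the tree, the perturbation, or the colouring.

\medskip\noindent{\bf First stage: all nodes but the slots.} Let $T^-$ be the forest obtained from $T$ by deleting the slots. Consider an injection $f:V(T^-)\to V(G)$ with $f(x)\in V_{\phi(x)}\sm Z_{\phi(x)}$ for every $x$. The {\em port of a slot} consists of the image of its parent, followed by the image of its child if $r=2$. By~(A.5), the ports of two slots are equal or disjoint. Call $f$ {\em admissible} if the following hold for every $i$.
\begin{itemize}
\item[(E.1)] The ports of the slots in $S_i$ are proper and form an $\N_i$-balanced multiset.
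\item[(E.2)] The ports of the slots in $S_i'$ belong to $Q_i$.
\item[(E.3)] At most $n/\ln n$ vertices of $X_i$ are used.
\end{itemize}

\begin{claim}\label{cl:first}
A.a.s., for every $T$, the forest $T^-$ has an admissible rainbow embedding in $\Gamma$ that avoids the reserved colours.
\end{claim}

\begin{proof}
The number of unreserved colours exceeds $e(T^-)$ by $r\sum_iN_i\ge2\gamma n$. Let $H$ be the random graph containing each edge of $G$ with probability $\gamma$, and each other pair with probability $\gamma p$, all independently. By Lemma~\ref{lem:coupling}(a) and a union bound over $T$, it suffices to show that $T^-$ has an admissible embedding in $H$ with probability at least $1-5^{-n}$.

With at least this probability, $H$ has the following two properties.
\begin{itemize}
\item[(H.1)] $e_H(A,B)\ge\gamma e_G(A,B)/2$ for all disjoint $A,B$ with $e_G(A,B)\ge n^{3/2}$.
\item[(H.2)] $e_H(A,B)>0$ for all disjoint $A,B$ with $|A|\ge\beta n/D$ and $|B|\ge\beta n$.
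\end{itemize}
Indeed, there are at most $4^n$ pairs $(A,B)$, and the failure probabilities for one pair are at most $\exp(-\gamma n^{3/2}/8)$ and $\exp(-\gamma\beta^2Cn/(2M))$, respectively. Fix such an $H$. The rest of the argument is deterministic.

\smallskip\noindent{\sl Embedding one atom.} By~(A.2), an atom has at most $2\Delta^L\le n^{0.0001}$ nodes. We first show the following.
\begin{itemize}
\item[($*$)] Let $A_0\subseteq V(G)$ and $A_i\subseteq V_i$, for every cluster, be sets of size at least $\sqrt\beta n$. Then every atom has an embedding in $H$ that maps its root into $A_0$ and each other node $x$ into $A_{\phi(x)}$.
\end{itemize}
Let $\nu=\lceil\beta n/D\rceil$, and let $U,A$ be disjoint sets with $|A|\ge8\beta n$. Take a largest $U_0\subseteq U$ with $|U_0|\le2\nu$ and $|N_H(U_0)\cap A|\le3D|U_0|$. As $6D\nu\le7\beta n$, property~(H.2) gives $|U_0|<\nu$. By maximality, every $U'\subseteq U\sm U_0$ with $|U'|\le\nu$ has at least $3D|U'|$ neighbours in $A$. We refer to the deletion of $U_0$ as {\em cleaning $U$ against $A$}.

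Choose disjoint sets of size $\lceil(K+8)\beta n\rceil$: one in $A_0$ for level $0$, and one in each $A_i$ for each of the levels $1,\dots,L$. For $\ell=L,\dots,1$ in turn, clean the union of the sets of level $\ell-1$ against each set of level $\ell$. Every set keeps at least $8\beta n$ vertices. Since the atom has fewer than $\nu$ nodes, Hall's theorem now embeds it level by level. This proves~($*$).

\smallskip\noindent{\sl Rounds.} In round $j$ we embed those atoms, other than slots, whose roots lie in $B_j$, in order of the depths of their roots. An atom that leaves the block of its root contains the root of another block. So a round embeds at most $2\eta n$ nodes, and the first $b_0$ rounds embed only $o(n)$ nodes outside the first $b_0$ blocks. By (A.4) and~(A.5), each node within distance $5$ of a slot is an atom by itself and lies in the block of that slot.

At the start of a round, let $Y_i$ be the set of unused vertices of $V_i$ that lie outside $X_i$, $Z_i$, and the ports of $Q_{i^*}$. Since $T^-$ has $|V_i|-N_i-m$ nodes in $\phi^{-1}(i)$, we have $|Y_i|\ge\gamma|V_i|-o(n)$. In the first $b_0$ rounds, (A.3) gives $|Y_i|\ge(1-2\sqrt\gamma)|V_i|$.

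Set $d'=\gamma d/8$, and say that a vertex {\em sees} a set $A$ if it has at least $d'|A|$ neighbours in $A$ in the graph $H$. By denseness and~(H.1), every $A\subseteq V_i$ with $|A|\ge\eps|V_i|$ is seen by all but at most $\eps|V_{i^*}|$ vertices of $V_{i^*}$.

If $B_j$ contains slots, say of $S_i$ or of $S_i'$, then we prepare the round by choosing $2s$ pairwise disjoint, unused, proper $i$-ports.
\begin{itemize}
\item For $S_i'$, take any $2s$ unused ports of $Q_i$.
\item For $S_i$, apply Lemma~\ref{lem:balance}, with $w=n^{0.002}$, to the multiset of ports given so far to slots of $S_i$. At least a $\theta/4$-fraction of all $i$-ports lie in the target, are proper, and have their entries in $Y_{i^*}$. Greedily choose $2s$ disjoint ones, and remove their entries from $Y_{i^*}$ for this round.
\end{itemize}
Each entry of these ports has at least $d|V_i|/2$ neighbours in $Y_i$ in the graph $G$. By~(H.1), fewer than $s$ of the last entries fail to see $Y_i$. Let $\mathcal A$ consist of $s$ of the ports whose last entries see $Y_i$, and let $Y^+$ be the set of vertices of $Y_i$ that see the set of first entries of $\mathcal A$. Then $|Y^+|\ge d|V_i|/4$. Otherwise, every first entry would have at least $d|V_i|/2$ neighbours in $Y_i\sm Y^+$ in $G$, and (H.1) would contradict the definition of $Y^+$.

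In any round, call a vertex of a cluster $V_k$ {\em good} if it sees $X_{k^*}$ and $Y_{k^*}$. In a round with slots as above, a good vertex of $V_{i^*}$ must also see $Y^+$. All but at most $3\eps|V_k|$ vertices of $V_k$ are good. We map the neighbours of slots to ports of $\mathcal A$, all other nodes to good vertices, and the grandparents of slots into $Y^+$.

Let $x$ be the root of the next atom, and let $y$ be its parent, if it has one. Suppose first that $x$ is the parent of a slot. Then $f(y)\in Y^+$, so $f(y)$ is adjacent in $H$ to the first entries of at least $d's>n^{0.002}$ ports of $\mathcal A$. Choose an unused one. Map $x$ to its first entry and, if $r=2$, map the child of the slot to its second entry.

In all other cases we apply~($*$), with $A_k$ the set of unused good vertices of $Y_k$. The set $A_0$ consists of the unused good vertices of
\begin{itemize}
\item $Y_{\phi(x)}$, if $x$ is the root of $T$;
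\item $N_H(f(y))\cap X_{\phi(x)}$, if $y$ was embedded in an earlier round;
\item $N_H(f(y))\cap Y^+$, if $x$ is the grandparent of a slot;
\item $N_H(f(y))\cap Y_{\phi(x)}$, otherwise.
\end{itemize}
In the last three cases $f(y)$ sees the relevant set. If $y$ is not adjacent to a slot, this holds because $f(y)$ was good when it was chosen and $\phi(x)=\phi(y)^*$. If $y$ is adjacent to a slot, then by~(A.5) we are in the fourth case and $f(y)$ is the last entry of a port of $\mathcal A$.

The second case arises only if $x$ is the root of $B_j$, or a child of a node in the atom containing that root. So it arises at most $3b\Delta^{L+1}\le n/\ln n$ times in total, which gives~(E.3). Consequently, for the appropriate cluster $V_k$, each set supplied to~($*$) has size at least
$$
d'\gamma|V_k|/2-3\eps|V_k|-2\eta n-n/\ln n\ge\sqrt\beta n ,
$$
and the process runs to completion. Property~(E.2) holds by construction, and (E.1) follows from Lemma~\ref{lem:balance}.
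\end{proof}

\noindent{\bf Second stage: most of the slots.} An edge of $\Lambda_i$ stands for $r$ edges of $G$. A union of matchings in the graphs $\Lambda_i$ is $\Omega$-{\em rainbow} if the corresponding edges of $G$ have distinct colours, all in $\Omega$. A multiset of ports is {\em legal} if its members are proper, have multiplicity at most $\Delta$, and are pairwise equal or disjoint. Set $\alpha=d^2/6$.

\begin{claim}\label{cl:second}
A.a.s. the following holds for all choices of the data. For every $i$, let $P_i$ be a legal $\N_i$-balanced multiset of $N_i$ $i$-ports. Let $W_i\subseteq V_i$ be a set of $N_i$ vertices that avoids all these ports and contains all but at most $n/\ln n$ vertices of $X_i$. Let $\Omega$ be a set of $r\sum_iN_i$ colours. Then the graphs $\Lambda_i[P_i,W_i]$ have matchings of sizes $N_i-s$ whose union is $\Omega$-rainbow.
\end{claim}

\begin{proof}
Fix the data. By (P) and~(R), the graph $\Lambda_i[P_i,W_i]$ is $(\alpha,\alpha,d_1)$-dense and has minimum degree at least $2\alpha N_i$. The desired matchings use at most $|\Omega|-s$ edges of $G$. By Lemma~\ref{lem:coupling}(a), we may ignore the colours and instead retain each edge of $G$ with probability $s/(2n)$.

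Suppose that no matching of size $N_i-s$ survives in $\Lambda_i[P_i,W_i]$. By K\"onig's theorem, no edge survives between some $A\subseteq P_i$ and $B\subseteq W_i$ with $|A|+|B|>N_i+s$. Both sets have size greater than $s$. By Lemma~\ref{lem:hall}, they span at least $\alpha d_1N_is/\Delta$ different port--vertex pairs. These survive independently, each with probability at least $n^{-0.4}/4$. The failure probability is thus at most
$$
K4^n\exp\left(-\alpha d_1\min_iN_i\cdot sn^{-0.4}/(4\Delta)\right)\le\exp(-n^{1.3}).
$$
There are only $\exp(O(n\ln n))$ choices of the data.
\end{proof}

\noindent{\bf Third stage: absorption.} The input to this stage differs from the reserved sets in only $O(s)$ elements.

\begin{claim}\label{cl:third}
A.a.s. the following holds for every $i$ and all choices of the data. Let $P$ be a legal multiset consisting of $m$ distinct ports of $Q_i$ and $s$ further $i$-ports. Let $W$ consist of $Z_i$ and $s$ further vertices of $V_i$. Let $\Omega$ consist of $\Omega_i$ and $rs$ further colours. Then $\Lambda_i[P,W]$ has an $\Omega$-rainbow perfect matching.
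\end{claim}

\begin{proof}
Fix the data and let $N=m+s$. As $s=o(m)$, properties (P) and~(R) show that $\Lambda_i[P,W]$ is $(\alpha,\alpha,d_2/4)$-dense and has minimum degree at least $2\alpha N$.

Retain each edge of $\Lambda_i[P,W]$ with probability $\pi=(\ln n)^2/N$. If no perfect matching survives, then no edge survives between some $A\subseteq P$ and $B\subseteq W$ with $|A|+|B|=N+1$. There are at most $2N^{2t}$ such pairs with $\min\{|A|,|B|\}=t$. By Lemma~\ref{lem:hall}, this event has probability at most $\sum_{t\ge1}2N^{2t}\exp(-\alpha d_2t(\ln n)^2/4)\le1/2$. Conditioning on its complement and choosing a surviving perfect matching yields a $2\pi$-spread random perfect matching.

Distribute the colours of $\Omega$ over the $rN$ corresponding edges of $G$ by a uniformly random bijection, and identify the copies of each port. This produces a random set of $N$ triples, each consisting of a port, a vertex, and an $r$-tuple of colours. It contains any $t$ given triples with probability at most $(2\pi\Delta)^t(e/(rN))^{rt}$. It is therefore $\kappa$-spread for $\kappa=6\pi\Delta/N^r$. Since $r\le2$,
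$$
\frac{(2n)^{-r}}{K_0\kappa\ln N}\ge\frac{n^{0.91}}{24K_0\Delta(\ln n)^3}\ge\lceil n^{0.9}\rceil .
$$
So a binomial random set of triples of density $(2n)^{-r}$ can be coupled to contain $\lceil n^{0.9}\rceil$ independent sets of density $K_0\kappa\ln N$. By Theorem~\ref{thm:spread}, it contains a possible value of our random set with probability at least $1-2^{-n^{0.9}}$.

Different port--vertex pairs stand for disjoint sets of edges of $G$, so their tuples of colours under $\psi$ are independent. By Lemma~\ref{lem:coupling}(b), the required matching exists with probability at least $1-2^{-n^{0.9}}$. There are only $\exp(O(s\ln n))$ choices of the data.
\end{proof}

\noindent{\bf Completing the embedding.} Suppose that the conclusions of the three claims hold. Given $T$, embed $T^-$ by Claim~\ref{cl:first}. Let $P_i$ be the multiset of ports of the slots in $S_i$. Exactly $N_i$ vertices of $V_i\sm Z_i$ are unused; let $W_i$ be their set. Exactly $r\sum_iN_i$ unreserved colours are unused; let $\Omega$ be their set.

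Claim~\ref{cl:second} embeds all but $s$ slots of each $S_i$. It leaves $s$ vertices of each $W_i$, and $rs$ colours of $\Omega$ per cluster, which we share equally among the clusters. For each $i$, Claim~\ref{cl:third} then embeds $S_i'$ and the remaining slots of $S_i$ onto $Z_i$ and the remaining vertices of $W_i$. It uses only $\Omega_i$ and the share of $V_i$. The result is a rainbow copy of $T$. \qed

\section{Trees missing from randomly perturbed graphs}

We now prove Theorem~\ref{thm:lower}. Like the examples of Joos and Kim~\cite{JK}, ours exploits parity in a complete bipartite seed. The new feature is that it joins two trees of consecutive heights that have almost the same number of leaves.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $G$ be complete bipartite, with smaller part $A$ of size $\lceil\delta n\rceil$, and let $R\sim\Gn(n,p)$. Set $\zeta=(1/2-\delta)/3$, and choose $c\ll1/\Delta_0\ll\zeta$.

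If $\Delta<\Delta_0$, let $T$ be a path. A copy of $T$ needs at least $n-1-2|A|$ edges of $R$, whereas a.a.s. $e(R)\le c\Delta_0n$. Assume then that $\Delta\ge\Delta_0$, so that $\lambda\ge4$. Set
$$
j=\lfloor\lambda/2\rfloor,\qquad a=\lfloor\Delta/2\rfloor-1,\qquad a'=\lceil a^{j/(j+1)}\rceil .
$$
Then $a\ge a'\ge\Delta^{1-2/\lambda}/3\ge\sqrt\Delta/3$.

A {\em gadget} consists of a complete $a$-ary tree of height $j$ and a complete $a'$-ary tree of height $j+1$, with their roots identified. Each of the two trees has at least $a^j$ leaves. As $j\le\ln\Delta$ and $\Delta$ is large, a gadget has at most $(2+\zeta)a^j\le3\sqrt n$ nodes. Take the largest possible number $g$ of disjoint gadgets on at most $n$ nodes, and join their roots and the remaining nodes by a path. The resulting tree $T$ lies in $\T(n,\Delta)$. Moreover, $ga^j\ge(1/2-\zeta)n$ and $\ln(en/g)\le(\ln\Delta)^2$.

Let $y=7np+2\ln(en/g)$. By Chernoff's bound, a given set $U$ meets more than $y|U|$ edges of $R$ with probability at most $e^{-y|U|}$. There are at most $(en/g)^u$ sets of each size $u\ge g$, and $g\to\infty$. So a.a.s. every set $U$ with $|U|\ge g$ meets at most $y|U|$ edges of $R$.

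Assume this, and suppose that $T$ embeds in $G\cup R$. Call a leaf of a gadget {\em spoilt} if its path to the root of that gadget uses an edge of $R$. Fix one of the two kinds of trees and one of its non-leaf levels, and let $U$ be the image of this level over all gadgets. Then $|U|\ge g$. At least $a'|U|$ edges descend from this level, all of them have equally many leaves below them, and at most $y|U|$ of them are mapped to $R$. Summing over the levels, the fraction of spoilt leaves of either kind is at most
$$
\frac{(j+1)y}{a'}\le21c+\frac{6(\ln\Delta)^3}{\sqrt\Delta}\le\zeta .
$$
In each gadget, the unspoilt leaves of the two kinds lie on opposite sides of $G$, so $A$ contains all unspoilt leaves of one kind. Hence $|A|\ge ga^j-\zeta n\ge(\delta+\zeta)n$, a contradiction.
\end{proof}

\section{All almost-spanning rainbow trees in random graphs}

For Proposition~\ref{prop:almost} we use Haxell's tree embedding theorem~\cite{Hax}, in the form given in~\cite{BCPS}. Here $N(X)$ denotes the set of neighbours of $X$ outside $X$.

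\begin{theorem}[\cite{Hax,BCPS}]\label{thm:haxell}
Let $\Delta,\nu,t$ be positive integers. Suppose that a nonempty graph satisfies $|N(X)|\ge\Delta|X|+1$ whenever $0<|X|\le\nu$, and $|N(X)|\ge\Delta|X|+t$ whenever $\nu<|X|\le2\nu$. Then it contains every tree with $t$ vertices and maximum degree at most $\Delta$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{prop:almost}]
There are at most $4^n$ trees to consider. By Lemma~\ref{lem:coupling}(a), it suffices to show that $H\sim\Gn(n,\eps C\Delta/n)$ contains each of them with probability at least $1-5^{-n}$.

Let $\nu=\lceil\eps n/(10\Delta)\rceil$, and note that $\nu\le\eps n/(5\Delta)$ for large $C$. With probability at least $1-4^n\exp(-\eps^3Cn/100)\ge1-5^{-n}$, every set $X$ with $|X|\ge\nu$ satisfies $|X\cup N(X)|\ge(1-\eps/10)n$. Assume this, and take a largest set $U$ with $|U|\le2\nu$ and $|N(U)|\le(\Delta+1)|U|$. Since $2\nu(\Delta+2)\le4\eps n/5$, we have $|U|<\nu$.

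In $H-U$, every nonempty set $X$ with $|X|\le\nu$ has more than $(\Delta+1)|X|$ neighbours outside $X$, by the maximality of $U$. Every set $X$ with $\nu<|X|\le2\nu$ has at least $(1-\eps/10)n-3\nu\ge\Delta|X|+(1-\eps)n$ such neighbours. Theorem~\ref{thm:haxell} completes the proof.
\end{proof}

\end{document}
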